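# Optimal simulation points for the shape analysis of higher-dimensional operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the presence of $n$ dimension-6 operators, the rate in each bin of a distribution is a quadratic function of the operator coefficients, and can be reconstructed from Monte Carlo samples generated at a few points. We determine the best points and sample sizes, allowing any number of samples and any unbiased estimator. For one operator and one bin we find the global minimum of the criterion of Fichet, Rebello Teles and Tonero. It lies below their value, by a factor $9/2$ when the interference is suppressed. For any $n$ we show that one explicit set of $(n+1)^2$ samples minimizes the worst-case uncertainty over all bins and all coefficients. When interferences are negligible, its variance is $(n+1)^2$ times that of a dedicated simulation of the same total size. This factor grows as $n^3/2$ for the earlier prescription, and is $(n+1)(4n+1)$ for the best possible basis of minimal size. We also determine how the optimum depends on the strength of the interferences.

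## 1 Introduction

Heavy particles that cannot be produced at the LHC may still distort kinematic distributions through higher-dimensional operators. A search for these distortions needs the predicted content of every bin as a function of the operator coefficients. Since this function is a polynomial, it can be reconstructed from a finite number of simulated samples, a technique known as morphing [1–3]. Event reweighting [4, 5] is an efficient alternative when suitable per-event matrix elements are available. Otherwise one works with independent samples, and the precision depends strongly on where they are generated.

Fichet, Rebello Teles and Tonero (FRT) [1] treated this choice analytically. For one operator they minimize the summed relative variances of the Standard Model (SM), interference and pure new-physics (BSM) components, and arrive at the coefficients $0$, $\infty$ and $\pm\Lambda^2\sqrt{\sigma^{\rm SM}/\sigma^{\rm BSM}}$. For $n$ operators they apply this result to each pair of amplitudes. Their analysis assumes the minimal number of samples, all of the same size, and treats one bin at a time.

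Later work selects the points by numerical search [6–8] or uses more samples than there are components [9]. It is also known that the best coefficient varies across phase space [10]. To our knowledge, no lower bound valid for all choices of samples has been given, and no choice has been proved optimal for all bins together. This paper provides both.

The optimal points for a whole distribution come in pairs with opposite relative sign. Such pairs are a familiar way to isolate an interference term, and the same vectors are used in quantum state tomography [11, Sec. 3.6]. Our contribution is their exact optimality, the matching sample sizes, and the exact cost of using a minimal basis instead. We rely on standard tools of optimal experimental design [12–14].

Section 2 sets up the statistical problem. Section 3 states the results, first for one bin and then for arbitrary distributions. Section 4 applies them to the $WW$ example of Ref. [1], and section 5 concludes. The longer proofs are in the appendices.

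## 2 Event rates and Monte Carlo statistics

### 2.1 Morphing basics

Let $d=n+1$ and $D=(n+1)(n+2)/2$. We write the amplitude as $\sum_{i=0}^n x_i\mathcal M_i$, where $\mathcal M_0$ is the SM term. The rate in bin $r$ and the total rate are quadratic forms,

$$\sigma_r(x)=S_r(x)\equiv x^TS_r\,x,\qquad T=\sum_rS_r .\tag{2.1}$$

Events that fail the cuts count as one more bin. A *process* is a finite family of positive definite matrices $S_r$. Within a bin we write $s_i=S_{r,ii}$ and $\rho_{ij}=S_{r,ij}/\sqrt{s_is_j}$. Thus $\rho_{ij}$ is an interference term divided by its Cauchy–Schwarz bound.

We measure rates in units of the total SM rate. The operator coefficients $\alpha_I/\Lambda^2$ are normalized using total rates,

$$x=\Big(1,\frac{\alpha_1}{\alpha_1^*},\dots,\frac{\alpha_n}{\alpha_n^*}\Big),\qquad \alpha_I^*=\Lambda^2\sqrt{\sigma^{\rm SM}/\sigma^{\rm BSM}_{II}},\tag{2.2}$$

so that $T_{ii}=1$. Rescaling $x$ changes only the normalization of a sample, so simulation points can be taken to be unit vectors. Points with $x_0=0$ correspond to infinite coefficients.

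A *design* is a finite list of unit vectors $u_a$ with luminosities $L_a>0$. The bin counts are independent Poisson variables with means $L_aS_r(u_a)$. Dividing a count by $L_a$ gives the estimator $\hat\sigma_r(u_a)$. Its variance and the expected total number of events are

$${\rm V}[\hat\sigma_r(u_a)]=\frac{S_r(u_a)}{L_a},\qquad N=\sum_aL_aT(u_a).\tag{2.3}$$

This is the error model of Ref. [1]. We compare designs at equal $N$. A design with exactly $D$ points, one per unknown component, is called *minimal*.

Let $e_0,\dots,e_n$ be the coordinate vectors. The FRT design, in its version based on total rates, is the minimal design with points $e_i$ and $(e_i+e_j)/\sqrt2$ and equal sample sizes. For two operators this means $\alpha_I^2\sigma^{\rm BSM}_{II}=\alpha_J^2\sigma^{\rm BSM}_{JJ}$. Ref. [1] prints this condition without the squares; we use the form that follows from its one-operator result.

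### 2.2 On the best achievable precision

A *scheme* is a design together with estimators that are unbiased for all values of the $S_r$. The estimators may be nonlinear and may use the counts of all bins. For a symmetric matrix $H$, define the Fisher information

$$J_S(H)=\sum_aL_a\frac{H(u_a)^2}{S(u_a)} .\tag{2.4}$$

If $Y$ is a linear function of $S_r$, every unbiased estimator $\hat Y$ obeys the Cramér–Rao bound

$${\rm V}[\hat Y]\ge \frac{Y(H)^2}{J_{S_r}(H)}\qquad\text{for all }H.\tag{2.5}$$

No regularity assumption is needed [15]. Under the shift $S_r\to S_r+\tau H$, the Poisson likelihood ratio has mean $1$, variance $e^{\tau^2J}-1$, and covariance $\tau Y(H)$ with $\hat Y$. The Cauchy–Schwarz inequality gives Eq. (2.5) as $\tau\to0$.

One can keep $T$ fixed by also shifting another bin $b$ by $-\tau H$. The denominator then becomes $J_{S_r}(H)+J_{S_b}(H)$. For a rare bin $S_r=\delta S$, with $S_b=T-\delta S$, this gives

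$$\liminf_{\delta\to0}\ \frac{{\rm V}[\hat Y]}{\delta}\ge\frac{Y(H)^2}{J_S(H)} .\tag{2.6}$$

Bounds obtained in this way hold even if the estimator is given the exact total rates.

## 3 Optimal choice of the simulation points

### 3.1 Reconstruction from pairs of samples

Choose fractions $w_{ij}>0$, for $i\le j$, that sum to one. The corresponding *paired design* consists of the following $d^2$ samples:

1. For every $i$, the point $e_i$, with luminosity $w_{ii}N$.
2. For every $i<j$, the two points $u^\pm_{ij}=(e_i\pm e_j)/\sqrt2$, each with luminosity $w_{ij}N/2$.

We have $S_r(u_{ij}^\pm)=\frac12(s_i+s_j)\pm S_{r,ij}$. The interference therefore cancels in the size of a pair, which is $w_{ij}N$ events for every process. The estimators

$$\hat S_{r,ii}=\hat\sigma_r(e_i),\qquad \hat S_{r,ij}=\tfrac12\big[\hat\sigma_r(u^+_{ij})-\hat\sigma_r(u^-_{ij})\big]\tag{3.1}$$

are unbiased and mutually independent. The interference also cancels in their variances,

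$${\rm V}[\hat S_{r,ij}]=\frac{s_i+s_j}{2w_{ij}N}\qquad(i\le j).\tag{3.2}$$

We call the design *balanced* when all $d^2$ samples have the same luminosity, that is $w_{ii}=1/d^2$ and $w_{ij}=2/d^2$. The reconstructed rate $\hat\sigma_r(x)=x^T\hat S_rx$ then has variance

$${\rm V}[\hat\sigma_r(x)]=\frac{d^2}{N}\Big[\sum_is_ix_i^4+\sum_{i<j}(s_i+s_j)x_i^2x_j^2\Big]=\frac{d^2}{N}\,|x|^2\sum_is_ix_i^2 .\tag{3.3}$$

This holds in every bin of every process. Without interferences, it says that the prediction at any $x$ is exactly as precise as if one of the $d^2$ samples had been generated there.

### 3.2 Minimizing the uncertainties in one bin

We begin with the criterion of Ref. [1], the trace of the relative covariance matrix $\bar C$ of the components. Take a single bin and one operator, and let

$$\rho=\frac{\sigma^{\rm int}}{2\sqrt{\sigma^{\rm SM}\sigma^{\rm BSM}}},\qquad 0<|\rho|<1 .$$

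The FRT design gives [1]

$$N\operatorname{tr}\bar C_{\rm FRT}=9\pm\frac6{|\rho|}+\frac{9}{2\rho^2},\tag{3.4}$$

where the lower sign applies if the intermediate point interferes destructively.

This is not the minimum, even among three equal samples that include the SM. The points $\alpha=0,\pm\alpha^*$ give $N\operatorname{tr}\bar C=\frac{27}2+6\rho^2+\frac{3}{2\rho^2}$, which is three times smaller as $\rho\to0$.

The minimum over all schemes is

$$\min N\operatorname{tr}\bar C=3+\min_{|m|<1}\frac{(A+B)^2}{1-m^2},\tag{3.5}$$

where

$$A=\sqrt{2(\rho-m)^2+(\rho^{-1}-m)^2},\qquad B=\sqrt{2(1-\rho^2)} .$$

Three samples suffice to reach it. At the minimizing $m$, set $c=m-(1+m)A/(A+B)$. Generate a fraction $(m-c)/(1-c)$ of the events at $\alpha=\alpha^*$, and share the rest equally between the two roots $t=\alpha/\alpha^*$ of

$$(\rho-c)(1+t^2)+2(1-\rho c)\,t=0 .\tag{3.6}$$

For $c=\rho$ the roots are understood to be $0$ and $\infty$.

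Appendix A proves this and shows that Eq. (3.5) is strictly below Eq. (3.4) for every $\rho$. As $\rho\to0$ the minimum behaves as $1/\rho^2$, a gain of $9/2$. As $|\rho|\to1$ it tends to $3$, against $15/2$ or $39/2$ for FRT.

For $n$ operators with all $\rho_{ij}\neq0$, let $Z=\sum_{i<j}1/|\rho_{ij}|$ and let $\lambda$ be the smallest eigenvalue of the matrix $(\rho_{ij})$. The same appendix shows that

$$\lambda^2\,\frac{n+1}{2n}\,Z^2\ \le\ \min N\operatorname{tr}\bar C\ \le\ (Z+n+1)^2 .\tag{3.7}$$

The upper value is that of the paired design with $w_{ij}\propto1/|\rho_{ij}|$. In the limit of weak interferences, this design is therefore within a factor $2n/(n+1)$ of the optimum. In that limit it improves on FRT by at least a factor $3(n+2)/(2n)$.

### 3.3 Case of $n$ operators and arbitrary bins

In practice one set of samples must serve all bins and all observables. The ratios $s_i/s_j$ can change by orders of magnitude between the bulk and the tails. We therefore look for guarantees that hold uniformly over the bins.

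**The components.** For a given scheme, let $K_{ij}$ be the smallest constant such that

$${\rm V}[\hat S_{r,ij}]\le K_{ij}\,\frac{s_i+s_j}{2N}\tag{3.8}$$

in every bin of every process. Every scheme satisfies the sum rule

$$\sum_{i\le j}\frac1{K_{ij}}\le1 .\tag{3.9}$$

It is proved in App. B, and plays a role similar to the Gill–Massar inequality in quantum estimation [16]. By Eq. (3.2), paired designs have $K_{ij}=1/w_{ij}$ and saturate it. No other design saturates it with all $K_{ij}$ finite.

Any scheme can thus be replaced by a paired one that is at least as good for all components at once. For example, the minimum of a weighted trace $\sum q_{ij}K_{ij}$ with $q_{ij}>0$ is $(\sum\sqrt{q_{ij}})^2$, reached for $w_{ij}\propto\sqrt{q_{ij}}$. Even without interferences, the FRT design has $K_{ii}=D$ and $K_{ij}=3D/2$. The paired design with $w_{ij}=1/D$ has all constants equal to $D$.

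**The reconstructed rate.** What enters a fit is $\hat\sigma_r(x)$. If all $N$ events were generated at $x$ itself, its variance would be $\sigma_r(x)T(x)/N$. We define the *overhead* of a scheme relative to this dedicated simulation,

$$\Omega_r(x)=\frac{N\,{\rm V}[\hat\sigma_r(x)]}{\sigma_r(x)\,T(x)} .\tag{3.10}$$

Destructive interference makes the denominator small, so its strength must be specified. For $0<\lambda\le1$, let $\mathcal P_\lambda$ be the class of processes with

$$S_r(x)\ge\lambda\sum_is_ix_i^2\qquad\text{for all }r\text{ and }x.\tag{3.11}$$

For one operator this reads $|\rho|\le1-\lambda$ in each bin. The class $\mathcal P_1$ consists of the processes without interference. We write $\Omega$ for the supremum of $\Omega_r(x)$ over $r$, $x$ and the processes under consideration.

Our main result concerns the processes in $\mathcal P_\lambda$ with $T=\mathbb 1$, whose interferences may be present in each bin but cancel in the total rate. *For every $n$ and $\lambda$, the minimum over all schemes is*

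$$\boxed{\ \min\Omega=\frac{(n+1)^2}{\lambda}\ }\tag{3.12}$$

*and it is reached by the balanced paired design.*

The upper bound follows from Eq. (3.3). The lower bound is proved in App. C in a stronger form: for each $\epsilon>0$ there is a single process on which every scheme has overhead at least $(1-\epsilon)d^2/\lambda$. Knowing the distributions before choosing the samples therefore does not lower the worst case.

If the total interferences are known, $T=\mathbb 1$ can always be arranged by orthonormalizing the amplitudes, with $\lambda$ then defined in the new basis. If only the $\alpha_I^*$ are known, the design must work on all of $\mathcal P_\lambda$. In that case

$$\frac{n(n+1)}{\lambda^2}\le\min\Omega\le\frac{(n+1)^2}{\lambda^2}.\tag{3.13}$$

The balanced design gives the upper bound for all $n$, since summing Eq. (3.11) over bins yields $T(x)\ge\lambda|x|^2$. The lower bound is proved for $n\ge6$ in App. D.

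One may ask how much is lost by not tailoring the samples to a particular bin. For any scheme and any given bin, $\sup_x\Omega_r(x)\ge D$. This is the classical Kiefer–Wolfowitz bound [12], whose short proof is recalled in App. C. Without interferences, the balanced design is thus within a factor $d^2/D<2$ of the best tailored design, in all bins simultaneously.

**The cost of a minimal basis.** Consider the class $\mathcal P_1$. Reaching $\Omega=d^2$ requires at least $d^2$ points. Among minimal designs, with arbitrary points and sample sizes,

$$\min_{D\text{ points}}\Omega=(n+1)(4n+1).\tag{3.14}$$

This value is reached at the FRT points, with the samples at $e_i$ larger than the others by a factor $(2n+1)/4$. With equal sizes one finds instead

$$\Omega_{\rm FRT}=\frac{(n+1)(n+2)}4\Big(n+3+\sqrt{n^2+6n+1}\Big)\simeq\frac{n^3}2 .\tag{3.15}$$

These statements are proved in App. E. Some values are:

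| $n$ | FRT design | Best minimal design | Balanced paired design |
|---|---|---|---|
| 1 | 10.2 | 10 | 4 |
| 3 | 56.5 | 52 | 16 |
| 10 | 848 | 451 | 121 |
| 20 | 5293 | 1701 | 441 |

By Eq. (3.14), any search over minimal bases, whatever its objective function, ends at least a factor $(4n+1)/(n+1)\ge5/2$ above the optimum. The cubic growth in Eq. (3.15) does not require extreme bins. Already for the inclusive rate at $x=(1,\dots,1)$, the FRT overhead is $(n+2)(n^2+1)/2$.

**Comments on the implementation.** The $\alpha_I^*$ need only be known roughly. Equation (3.3) holds in any basis if $N$ is replaced by the total luminosity $L$, and the number of events is then $L\operatorname{tr}T/d$. If the $T_{ii}$ differ by at most a factor $\kappa$, the upper bounds on $\Omega$ grow by at most $\kappa$.

Infinite coefficients can be avoided by replacing each $e_I$, $I\geq1$, with $e_I+\epsilon_Ie_0$, where the $\epsilon_I>0$ are small and distinct. The estimators remain exactly unbiased. In any given bin their variances tend to the values above as $\epsilon_I\to0$.

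A generator may also produce a fixed number of events, normalized to an exactly known total rate. The variance in Eq. (2.3) is then multiplied by $1-S_r(u_a)/T(u_a)$, so the upper bounds persist. The Fisher information at fixed $T$ is unchanged, so the lower bounds in Eqs. (3.9) and (3.12)–(3.14) persist as well.

## 4 A concrete example: the $\mathcal O_{3W}$ operator in $WW$ production

The interference of $\mathcal O_{3W}$ with the SM is strongly suppressed in $W^+W^-$ production. To resolve it, Ref. [1] generated $2.4\times10^6$ events at each of $\alpha_{3W}/\Lambda^2=0$, $8.6$ and $272~{\rm TeV}^{-2}$, while noting that $5\times10^5$ events would otherwise suffice. The numbers below are evaluations of our formulas; no new simulation was run.

We identify $8.6~{\rm TeV}^{-2}$ with $\alpha^*/\Lambda^2$, treat the largest value as infinite, and neglect the interference in the variances. In each bin these samples give

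$${\rm V}[\hat S_{r,01}]=\frac32\cdot\frac{s_0+s_1}{2\times2.4\times10^6}.$$

By Eq. (3.2), two samples of $8\times10^5$ events at $\pm8.6~{\rm TeV}^{-2}$ give the same variance in every bin. The SM and BSM samples no longer enter the interference estimate, so they can be kept at $5\times10^5$ events each. The total falls from $7.2\times10^6$ to $2.6\times10^6$ events.

For a single bin with $\rho=0.1$, a case discussed in Ref. [1], Eq. (3.4) gives $N\operatorname{tr}\bar C=399$ or $519$. The paired design gives $144$. The global minimum is about $132$, reached at $\alpha/\alpha^*\approx1,\,-0.61,\,-1.64$ with 51% of the events at the first point.

## 5 Conclusion

We have determined where to generate independent samples, and in what proportions, in order to reconstruct rates that are quadratic in the operator coefficients. For one operator and one bin, Eq. (3.5) gives the global minimum of the FRT criterion.

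For a full distribution, one should simulate each amplitude alone and each pair of amplitudes with both relative signs. These designs give all the optimal trade-offs between the worst-case uncertainties of the components. With equal luminosities they also reach the smallest possible worst-case overhead, $(n+1)^2/\lambda$. For negligible interferences, this improves on the FRT prescription by a factor that grows as $n/2$. It improves on the best minimal basis by a factor between $5/2$ and $4$.

Two quantities are only bracketed: the one-bin trace for several operators, Eq. (3.7), and the overhead when the total interferences are unknown, Eq. (3.13). The lower bounds concern unbiased estimation from independent unweighted samples. They do not cover reweighting, and we have not treated rates of higher polynomial degree.

## Appendix

### A Proof of Eqs. (3.5) and (3.7)

**Lower bound.** We bring the problem to a canonical form, in the spirit of Ref. [14]. With $t=\alpha/\alpha^*$, the rate is $S=1+2\rho t+t^2$. The relations

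$$\cos\phi=\frac{\rho+2t+\rho t^2}{S},\qquad\sin\phi=\frac{\sqrt{1-\rho^2}\,(1-t^2)}{S}$$

map $t\in\mathbb R\cup\{\infty\}$ bijectively onto the circle. Every quadratic polynomial can be written as $H=S\,h\cdot f$, with $f=(1,\cos\phi,\sin\phi)$ and $h\in\mathbb R^3$. Then $J_S(H)=Nh^TMh$, where $M=\langle ff^T\rangle$ and the average is weighted by event fractions.

Reading off the coefficients of $1$, $t^2$ and $t$, the relative shifts of the three components are $g\cdot h$, with

$$g_{\rm SM,BSM}=\big(1,\rho,\pm\sqrt{1-\rho^2}\big),\qquad g_{\rm int}=(1,\rho^{-1},0).$$

These vectors span $\mathbb R^3$, so unbiased estimators exist only if $M$ is invertible. Optimizing Eq. (2.5) over $h$ gives $N\operatorname{tr}\bar C\ge\sum_gg^TM^{-1}g$.

The right side is convex in $M$ and invariant under $\phi\to-\phi$. Averaging a design with its mirror image therefore cannot increase it. For a symmetric design in which $\cos\phi$ has mean $m$ and variance $v$, we have $\langle\sin^2\phi\rangle=1-m^2-v$ and

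$$\sum_gg^TM^{-1}g=3+\frac{A^2}v+\frac{B^2}{1-m^2-v}\ \ge\ 3+\frac{(A+B)^2}{1-m^2}.\tag{A.1}$$

Equality holds for $v=(1-m^2)A/(A+B)$. The last expression diverges as $m\to\pm1$, so it has a minimum.

**Attainment.** Equation (3.6) states that $\cos\phi=c$, and $-1<c<m$. The point $t=1$ has $\cos\phi=1$. The design in the text is thus symmetric, with mean $m$ and variance $(1-m)(m-c)$, which is the required $v$.

With three points, the values $H(u_a)$ can be chosen freely. The estimator $\sum_ay_a\hat\sigma(u_a)$ obtained by solving the linear system then saturates Eq. (2.5), as one sees by taking $H(u_a)=y_aS(u_a)/L_a$. This proves Eq. (3.5).

**The FRT design is never optimal.** By the symmetry $t\to-t$ we may assume $\rho>0$. With $N_0$, $N_\infty$ and $N_1$ events at its three points,

$$\operatorname{tr}\bar C=\Big(1+\frac1{4\rho^2}\Big)\Big(\frac1{N_0}+\frac1{N_\infty}\Big)+\frac{(1\pm\rho)^2}{\rho^2N_1}.$$

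Equal sizes are optimal only if the two coefficients agree, which requires the lower sign and $\rho=3/8$. In that case $m=(2\rho-1)/3<0$, and the right side of Eq. (A.1) is strictly larger than at $m=0$.

**Several operators.** For a single bin, $S=T=(\rho_{ij})$. The upper bound in Eq. (3.7) follows from Eq. (3.2).

For the lower bound take $H=2u_iu_j$ and call its information $J_{ij}$, so that ${\rm V}[\hat S_{ij}]\ge1/J_{ij}$. A unit vector satisfies $S(u)\ge\lambda$ and

$$\sum_{i<j}4u_i^2u_j^2=2\Big(1-\sum_iu_i^4\Big)\le \frac{2n}{d}.$$

Hence $\sum_{i<j}J_{ij}\le2nN/(d\lambda^2)$. The Cauchy–Schwarz inequality gives $\sum_{i<j}1/(\rho_{ij}^2J_{ij})\ge Z^2/\sum_{i<j}J_{ij}$, which is the claim.

For weak interferences, the FRT design has $N\operatorname{tr}\bar C\simeq\frac32D\sum_{i<j}\rho_{ij}^{-2}$. The sum has $nd/2$ terms, so this is at least $3(n+2)Z^2/(2n)$.

### B Proof of Eq. (3.9)

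We use only processes without interference, for which $T=\mathbb 1$ and $N=\sum_aL_a$. Let $\operatorname{supp}u$ be the set of indices at which $u$ is nonzero. For an arbitrary design, let $w_{ij}$ be the fraction of the luminosity at points with support exactly $\{i,j\}$. These fractions sum to at most one.

Fix $i\le j$. Let $S$ be diagonal, with entries $1$ at $i$ and $j$ and $1/\epsilon$ elsewhere. As $\epsilon\to0$, all points with another nonzero coordinate drop out of $J_S$. For any $H$ with $H_{ij}=1$, Eqs. (2.6) and (3.8) then give

$$\frac1{K_{ij}}\le\sum_{\operatorname{supp}u_a\subseteq\{i,j\}}\frac{L_a}N\,H(u_a)^2 .\tag{B.1}$$

Take $H=u_i^2$ for $i=j$, and $H=2u_iu_j$ for $i<j$. Since $|2u_iu_j|\le1$, we obtain $1/K_{ij}\le w_{ij}$ in both cases. Summing proves Eq. (3.9).

Equality requires that every point have support of size at most two, and that $|2u_iu_j|=1$ when the support is $\{i,j\}$. Only the points $e_i$ and $u^\pm_{ij}$ remain. Let $L_\pm$ be the luminosities at $u^\pm_{ij}$. With $H=2u_iu_j+h(u_i^2+u_j^2)$, Eq. (B.1) becomes

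$$w_{ij}\le w_{ij}+2h(L_+-L_-)/N+O(h^2).$$

This holds for both signs of $h$, so $L_+=L_-$ and the design is paired.

### C Proof of Eq. (3.12)

We construct bins in which destructive interference occurs at many widely separated values of the coefficients. Any one simulation point is close to only a few of these values.

**The process.** Let $R$ be the $d\times d$ matrix with unit diagonal and off-diagonal entries $-(1-\lambda)/n$. Its smallest eigenvalue is $\lambda$, with eigenvector $(1,\dots,1)$. Fix $0<\theta<1/n$ and an integer $k_{\max}$. For $j=0,\dots,n$ and $k=1,\dots,k_{\max}$, define

$$x^{jk}_i=\theta^{2k\,[(i-j)\bmod d]},\qquad z_i=\frac{u_i}{x_i^{jk}},\qquad S_{jk}(u)=z^TRz,\qquad H_{jk}(u)=u_j\sum_iz_i .$$

The process has bins $\delta S_{jk}$ and one remaining bin $S_b=\mathbb 1-\delta\sum_{j,k} S_{jk}$. Each $S_{jk}$ satisfies Eq. (3.11). So does $S_b$ for small $\delta$, because it tends to $\mathbb 1$ and is diagonal when $\lambda=1$. We also take $\delta$ small enough that $\delta S_{jk}(u)\le\theta S_b(u)$ for all $u$. None of these choices depends on the scheme.

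**The bound in one bin.** At $x=x^{jk}$ we have $H_{jk}=d$, $S_{jk}=\lambda d$ and $|x|^2\le1+n\theta^4$. Let $\Omega_{jk}$ be the overhead of bin $(j,k)$ at this point. The fixed-$T$ form of Eq. (2.5) gives

$$\frac1{\Omega_{jk}}\le\frac\lambda d(1+\theta)(1+n\theta^4)\sum_a\frac{L_a}N\,u_{a,j}^2\,F_{jk}(u_a),\qquad F_{jk}=\frac{(\sum_iz_i)^2}{z^TRz}\le\frac d\lambda .\tag{C.1}$$

**Averaging over $k$.** Fix $u$ and $j$. For two nonzero coordinates, the ratio $|z_i/z_{i'}|$ is monotonic in $k$ and changes by a factor of at least $\theta^{-2}$ at each step. It therefore lies in $(\theta,1/\theta)$ for at most one $k$.

For all but at most $d^2/2$ values of $k$, one entry of $z$ thus exceeds all the others in modulus by a factor of at least $1/\theta$. Scale that entry to $1$. Then $|\sum_iz_i|\le1+n\theta$, and the triangle inequality for the norm defined by $R$ gives $\sqrt{z^TRz}\ge1-n\theta$. Hence, for every $u$,

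$$\frac1{k_{\max}}\sum_kF_{jk}(u)\le\bar F\equiv\Big(\frac{1+n\theta}{1-n\theta}\Big)^2+\frac{d^3}{2\lambda k_{\max}} .$$

**Averaging over $j$.** We now average Eq. (C.1) over both indices, using $\sum_ju_{a,j}^2=1$ and $\sum_aL_a=N$. At least one bin must satisfy

$$\Omega_{jk}\ge\frac{d^2}{\lambda\,(1+\theta)(1+n\theta^4)\,\bar F}.$$

Taking $\theta$ small and $k_{\max}$ large completes the proof.

**The Kiefer–Wolfowitz bound.** Let $H_1,\dots,H_D$ be an orthonormal basis for the quadratic form $J_{S_r}$, which is nondegenerate when unbiased estimators exist. Equation (2.5) with $H=\sum_lH_l(x)H_l$ gives ${\rm V}[\hat\sigma_r(x)]\ge\sum_lH_l(x)^2$. The average of $\Omega_r(u_a)$ with weights $L_aT(u_a)/N$ is then at least $\sum_lJ_{S_r}(H_l)=D$.

### D Proof of Eq. (3.13)

For $\lambda=1$ the lower bound follows from Eq. (3.12). Otherwise fix $\lambda<\mu<1$, a design, and four distinct indices $i,i',j,j'$. Choose $\varsigma=\pm1$ such that $\varsigma\sum_aL_au_{a,j}u_{a,j'}\ge0$, and set

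$$T(u)=|u|^2+2\varsigma(1-\mu)u_ju_{j'} .$$

Then $N\ge\sum_aL_a$. With $z=u_i/\eta$ and $z'=u_{i'}/\eta^2$, take

$$S(u)=z^2+z'^2-2(1-\lambda)zz'+\eta\,(u_j^2+u_{j'}^2)+\eta^{-5}\!\!\sum_{l\ne i,i',j,j'}\!\!u_l^2,$$

$$H(u)=(u_j-\varsigma u_{j'})(z+z'),\qquad x=e_j-\varsigma e_{j'}+\eta e_i+\eta^2e_{i'} .$$

The process with bins $\delta S$ and $T-\delta S$ lies in $\mathcal P_\lambda$ for small $\delta$. We have $H(x)=4$, while $S(x)\to2\lambda$ and $T(x)\to2\mu$ as $\eta\to0$.

Define $W(u)=(|u_j|+|u_{j'}|)^2$ if the support of $u$ lies within the four indices and meets $\{i,i'\}$, and $W(u)=0$ otherwise. For each $u$, the limit of $H(u)^2/S(u)$ is at most $W(u)$. Equation (2.6) gives

$$\frac1\Omega\le\frac{\lambda\mu}4\,\frac{\sum_aL_aW(u_a)}{\sum_aL_a}.$$

Now sum $W(u)$ over all ordered choices of the four indices, using $(|u_j|+|u_{j'}|)^2\le2(u_j^2+u_{j'}^2)$ when both entries are nonzero. For supports of size $2$, $3$ and $4$, the sum is at most $4(d-2)(d-3)$, $20(d-3)$ and $24$ respectively. For all other sizes it vanishes.

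When $d\ge7$ the first value is the largest, so the average of $W$ over index choices is at most $4/[d(d-1)]$. Thus $\Omega\ge d(d-1)/(\lambda\mu)$, and we let $\mu\to\lambda$.

### E Proof of Eqs. (3.14) and (3.15)

**A necessary condition.** Suppose a scheme has finite overhead $\Omega$ on $\mathcal P_1$. Fix a set of indices $\mathcal I$, an index $i\in\mathcal I$, and a vector $\ell$ supported in $\mathcal I$. Let $S$ be diagonal, with entry $1$ at $i$, $\epsilon$ on the rest of $\mathcal I$, and $1/\epsilon$ outside $\mathcal I$.

Apply Eq. (2.6) with $H=u_i\,(\ell\cdot u)$, at a point $x$ supported in $\mathcal I$ with $x_i\ne0$. Letting $\epsilon\to0$ and then $x\to\ell$ gives

$$\sum_{i\in\operatorname{supp}u_a\subseteq\mathcal I}\frac{L_a}N\,(\ell\cdot u_a)^2\ge\frac{|\ell|^2}\Omega .\tag{E.1}$$

Define $w_{ij}$ as in App. B. The choice $\mathcal I=\{i\}$ gives $w_{ii}\ge1/\Omega$. The choice $\mathcal I=\{i,j\}$ with $\ell=e_j$, added to the same inequality with $i$ and $j$ exchanged, gives $w_{ij}\ge2/\Omega$.

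If $\Omega=d^2$, all these inequalities are equalities. Taking $\ell=e_j+he_i$ with small $h$ of either sign then forces $\sum L_au_{a,i}u_{a,j}=0$ over the points with support $\{i,j\}$. There must be at least two such points for each pair, and hence at least $d^2$ points in all.

**Lower bound for minimal designs.** Since every $w_{ij}$ is positive, a minimal design has exactly one point for each support $\{i\}$ and $\{i,j\}$. For the point $u$ with support $\{i,j\}$, set $p_{ij}=\Omega w_{ij}u_i^2$ and $p_{ji}=\Omega w_{ij}u_j^2$. Take $\mathcal I$ to be the set of all indices and $\ell_i=1$. Equation (E.1) reads

$$\Omega w_{ii}\ge1+\sum_{j\ne i}\Big[\ell_j^2-\big(\sqrt{p_{ij}}\pm\sqrt{p_{ji}}\,\ell_j\big)^2\Big].$$

The right side is bounded in $\ell_j$ only if $p_{ji}>1$. Maximizing it gives $\Omega w_{ii}\ge1+\sum_{j\ne i}p_{ij}/(p_{ji}-1)$. We add $\Omega w_{ij}=p_{ij}+p_{ji}$ and sum over all points:

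$$\Omega\ge d+\sum_{i<j}p_{ij}p_{ji}\Big(\frac1{p_{ij}-1}+\frac1{p_{ji}-1}\Big)\ge d+8\cdot\frac{nd}2=d(4n+1).$$

The second step uses the arithmetic–geometric mean inequality and $p/\sqrt{p-1}\ge2$.

**Attainment.** For the FRT points, set $y_i=\sum_{j\ne i}x_j$. Solving the linear system gives

$$\hat\sigma_r(x)=\sum_ix_i(x_i-y_i)\,\hat\sigma_r(e_i)+2\sum_{i<j}x_ix_j\,\hat\sigma_r(u^+_{ij}).$$

On $\mathcal P_1$ its variance is

$$N\,{\rm V}[\hat\sigma_r(x)]=\sum_is_ix_i^2\,Q_i(x),\qquad Q_i(x)=\frac{(x_i-y_i)^2}{w_{ii}}+\sum_{j\ne i}\frac{2x_j^2}{w_{ij}} .$$

The ratios of the $s_i$ are arbitrary, so $\Omega$ is the largest eigenvalue among the forms $Q_i$. For $w_{ii}=(2n+1)/[d(4n+1)]$ and $w_{ij}=4/[d(4n+1)]$, the inequality

$$(x_i-y_i)^2\le(2n+1)\Big(x_i^2+\frac12\sum_{j\ne i}x_j^2\Big)$$

gives $Q_i(x)\le d(4n+1)|x|^2$. This proves Eq. (3.14).

For equal sizes, $w_{ij}=1/D$. On the plane spanned by $e_i$ and $\sum_{j\ne i}e_j/\sqrt n$, the form $Q_i/D$ has the matrix

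$$\begin{pmatrix}1&-\sqrt n\\-\sqrt n&n+2\end{pmatrix},$$

and it has eigenvalue $2$ on the orthogonal complement. The largest eigenvalue is $\frac12\big(n+3+\sqrt{n^2+6n+1}\big)$, which proves Eq. (3.15). Choosing $u^-_{ij}$ for some pairs only flips signs in $y_i$ and leaves the eigenvalues unchanged.
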